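\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\KL}{\mathrm{KL}}

\title{A Complexity Dichotomy for Discrete-Margined Vine Copula Models with Application to Variational Bayes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which analytic pair-copulas give vine copula models that are tractable for discrete data. With Gaussian pair-copulas, the likelihood can be approximated to any relative accuracy in randomized polynomial time. We prove that this fails for every other choice. If $C$ is any non-Gaussian copula with a positive real-analytic density, then it is NP-hard to approximate the likelihood of a $T$-dimensional drawable vine built from $C$ and the independence copula, even within a factor $e^{\gamma T}$ for some $\gamma>0$. Bayes factors are equally hard. Unless $\mathrm{NP}=\mathrm{RP}$, every polynomial-time variational or Monte Carlo method has worst-case Kullback--Leibler error of order at least $T$ for the augmented posterior. The results apply to the Gumbel, Clayton, Frank and Student $t$ families, and to the Gumbel mixtures used for multivariate ordinal time series. For stochastically monotone pair-copulas and regular vines, they hold for every fixed non-degenerate discrete margin, including that of a fair coin. The proofs rest on a new characterization of the Gaussian copula in terms of the functions that the vine simulation recursion can compute.
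\end{abstract}

\section{Introduction}
The likelihood of a copula model for $T$ discrete variables is the probability of a $T$-dimensional rectangle, and its textbook expression has $2^T$ terms. Several methods are designed to avoid this sum. Pitt, Chan and Kohn (2006) and Smith and Khaled (2012) augment the data with latent variables and use Markov chain Monte Carlo (MCMC). Gunawan et al.\ (2019) work with unbiased estimates of the likelihood. Loaiza-Maya and Smith (2019) fit a variational Bayes approximation to the augmented posterior, and estimate drawable vine (D-vine) copulas with several hundred dimensions. However, a long formula does not make a problem hard. The Gaussian copula has the same $2^T$ terms, yet the volume algorithm of Dyer, Frieze and Kannan (1991) approximates its likelihood in polynomial time. This raises the question of which other copulas admit a method that is both fast and reliably accurate.

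In this paper we answer the question for vines with analytic pair-copulas, a class that contains the usual parametric families. The Gaussian copula is the only tractable one. Any single non-Gaussian pair-copula, however weak its dependence, makes the log-likelihood NP-hard to approximate to within a constant multiple of $T$. The obstruction applies to all algorithms, so no choice of variational family, proposal density or importance sampler removes it. To our knowledge, no such lower bound was previously available for any of these families.

Cooper (1990) and Dagum and Luby (1993) show that inference in Bayesian networks is NP-hard, and Lerner and Parr (2001) do so for conditionally Gaussian networks with discrete nodes. Their reductions design the conditional distributions to suit the proof. Here the pair-copula is given, the latent variables are continuous, and each observation is only an interval. Closer in spirit are Bodirsky, Jonsson and von Oertzen (2012) and Miltzow and Schmiermann (2024), who show that a non-convex or curved constraint makes constraint satisfaction over the reals hard when exact addition is available. An analogous result in physics is that one non-Gaussian gate, added to all Gaussian gates, is universal (Lloyd and Braunstein, 1999). In our setting no linear operations are provided. Everything must be built from one arbitrary copula, and the main task is to show that this is possible unless the copula is Gaussian.

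Section~2 sets out the model. Section~3 gives the results for the likelihood and for Bayesian estimation, the characterization behind them, and examples. Section~4 applies them to multivariate time series, Section~5 treats fixed margins, and Section~6 concludes. Proofs are in the appendices.

\section{Copula Model}
\subsection{Vine Copula with Discrete Margins}
Let $\bm U=(U_1,\ldots,U_T)$ have a copula density $c^{DV}$, and let $Y_t=G_t^-(U_t)$, where $G_t^-$ is the quantile function of a discrete margin $G_t$. Observing $y_t$ places $U_t$ in the \emph{cell} $K_t=[G_t(y_t^-),G_t(y_t))$. With $K=K_1\times\cdots\times K_T$, the likelihood and the posterior of the latent variables are
\[
f(\bm y)=\int_K c^{DV}(\bm u)\,d\bm u\,,\qquad
p(\bm u|\bm y)=c^{DV}(\bm u)\,{\cal I}(\bm u\in K)/f(\bm y)\,.
\]
The endpoints of a cell have probability zero, and we treat cells as closed when convenient. For a D-vine (Bedford and Cooke, 2002; Aas et al., 2009),
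\[
c^{DV}(\bm u)=\prod_{s<t}c_{s,t}(u_{s|t-1},u_{t|s+1})\,,
\]
where $u_{t|s}=\Pr(U_t\le u_t|u_s,\ldots,u_{t-1})$, $u_{s|t}=\Pr(U_s\le u_s|u_{s+1},\ldots,u_t)$ and $u_{t|t}=u_t$. We say that a vine is \emph{built from} $C$ if each of its pair-copulas is either $C$ or the independence copula. An \emph{instance} lists the pairs that are assigned $C$, together with the cells, which have rational endpoints. The copula $C$ is fixed and is not part of the input.

\subsection{Pair-Copulas}
Subscripts on $C$ denote partial derivatives, and $c=C_{12}$ is its density. We call $C$ \emph{analytic} if it is real-analytic on $(0,1)^2$, if $c>0$ there, and if the conditional distribution functions $C_1(a,\cdot)$ and $C_2(\cdot,b)$ map $(0,1)$ onto $(0,1)$ for all $a,b\in(0,1)$. The independence copula counts as Gaussian.

For $a,w\in(0,1)$, let $b=B(a,w)$ be the solution of $C_1(a,b)=w$, and set $A(a,w)=C_2(a,b)$. Both functions are analytic, with derivatives
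\begin{equation}\label{eq:der}
B_a=-\frac{C_{11}}{c}\,,\quad B_w=\frac1c\,,\quad A_a=c(1-\kappa)\,,\quad A_w=\frac{C_{22}}{c}\,,
\quad\mbox{where }\kappa=\frac{C_{11}C_{22}}{c^2}
\end{equation}
and the right-hand sides are evaluated at $(a,b)$.

The usual recursion for simulating a D-vine built from $C$ can be written with one \emph{register} $x_t$ for each variable. Let $W_1,\ldots,W_T$ be independent uniforms. \emph{Step} $t$ sets $z=W_t$. It then \emph{reads}, in increasing order, each register $s<t$ for which the pair $(s,t)$ is assigned $C$, by making the update
\begin{equation}\label{eq:gate}
(x_s,z)\;\leftarrow\;\big(A(x_s,z),\,B(x_s,z)\big)\,.
\end{equation}
The final value of $z$ is the \emph{output} $U_t$ of the step, and it is stored in a new register $x_t$. Note that reading a register also changes it.

\section{Likelihood and Bayesian Estimation}
\subsection{The Likelihood}
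Our main result is part (b) below. Part (a) follows from known volume algorithms, and is included to complete the classification.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] If all pair-copulas are Gaussian with rational correlations in $(-1,1)$, then a randomized algorithm computes $\log f(\bm y)$ to within $\varepsilon$, with probability at least $3/4$, in time polynomial in the input length and $1/\varepsilon$.
\item[(b)] If $C$ is analytic and not Gaussian, then there is $\gamma>0$ such that it is NP-hard to compute $\log f(\bm y)$ to within $\gamma T$ for D-vines built from $C$. This remains so when the margins have three categories and come from a fixed finite list, and each variable belongs to a bounded number of pairs assigned $C$.
\end{itemize}
{\bf Proof}: See Appendix~B.
\end{theorem}

We make two observations. First, suppose that $\mathrm{NP}\ne\mathrm{RP}$. A family of analytic pair-copulas that includes independence then admits an algorithm as in (a) only if all its members are Gaussian. Second, our reduction has linear size. Therefore, under the bounded-occurrence form of the gap exponential time hypothesis (Dinur, 2016; Manurangsi and Raghavendra, 2017), approximation as in (b) takes time $2^{\Omega(T)}$. In this sense the exponential length of the textbook formula reflects the true difficulty of the problem.

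\subsection{Variational Bayes and MCMC}
Bayesian methods need not evaluate the likelihood, so we bound their performance directly. Let $f_0(\bm y)=\prod_t|K_t|$ be the likelihood under independence.

\begin{theorem}\label{thm:bayes}
If $C$ is analytic and not Gaussian, then there is $\gamma>0$ for which the following hold over the instances in Theorem~\ref{thm:main}(b).
\begin{itemize}
\item[(a)] It is NP-hard to decide whether the Bayes factor $f(\bm y)/f_0(\bm y)$ is at least $e^{\gamma T}$ or at most $e^{-\gamma T}$, given that one of these is true.
\item[(b)] Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm generates, for every instance, a draw from a distribution $q$ with $\KL(q\,\|\,p(\cdot|\bm y))\le\gamma T$. The same is true for distributions $q$ within total variation distance $0.99$ of $p(\cdot|\bm y)$.
\end{itemize}
{\bf Proof}: See Appendix~C.
\end{theorem}

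In (b), the draw is only required to a fixed number of digits. By (a), the posterior of a copula parameter is hard to approximate even when its prior has two equally likely values. Part (b) covers any MCMC scheme run for polynomially many sweeps. It also covers any variational approximation that can be fitted and sampled in polynomial time, for which the divergence is the gap between $\log f(\bm y)$ and the variational lower bound.

The order $T$ is sharp for the instances we construct. Their cells are compact, and each factor of $c^{DV}$ is one of finitely many positive continuous functions of boundedly many variables. Hence $|\log c^{DV}|=O(T)$ on $K$, and the uniform distribution on $K$ has divergence $O(T)$. This is VA1, the simplest approximation of Loaiza-Maya and Smith (2019). In the worst case over these instances, a more elaborate one can gain only a constant factor.

\subsection{A Characterization of the Gaussian Copula}
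A \emph{circuit} starts with one or more input registers, and runs finitely many steps of the form at Equation~(\ref{eq:gate}) with each $W_t$ replaced by a constant $w_t\in(0,1)$. It \emph{computes} the output of its last step, which is an analytic function of the inputs. A function $F$ has a \emph{fold} at $o$ if $F'(o)=0\ne F''(o)$.

\begin{theorem}\label{thm:fold}
An analytic copula is Gaussian if and only if no circuit with one input computes a function with a fold.\\
{\bf Proof}: See Appendix~A.
\end{theorem}

This explains the dichotomy. If the output of a circuit with a fold is observed in a short interval, then an input near the fold is confined to two separate intervals, and so acts as a Boolean variable. Other circuits copy such variables and test clauses. The remaining difficulty is that a vine is driven by uniforms rather than constants. We overcome this by adding variables whose observed values make each step start near its intended constant.

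\subsection{Examples}
The Frank, Gumbel, Joe, Student $t$, Farlie--Gumbel--Morgenstern and positive-parameter Clayton copulas are analytic, as are their rotations and finite mixtures. Theorems~\ref{thm:main}(b) and~\ref{thm:bayes} apply to each at every fixed parameter value, other than those that give independence. Weak dependence changes $\gamma$ and the number of pairs per variable, but not the conclusion.

The pair-copula $c^{MIX}$ of Loaiza-Maya and Smith (2019) is a mixture of the four rotations of the Gumbel copula. If a component with positive weight has positive Kendall's tau before rotation, then the mixture has tail dependence in a corner and is not Gaussian. Otherwise it is the independence copula. Thus, every member of this family other than independence is hard.

\section{Multivariate Ordinal Time Series}
Beare and Seo (2015) and Smith (2015) use D-vines to model $r$ stationary series jointly, and Loaiza-Maya and Smith (2019) estimate this model for ordinal data. With $T$ now the number of time points, the copula has dimension $rT$. Each series has its own time-invariant margin. The pair-copulas at lag zero form an unrestricted D-vine on $r$ variables, and those at lags $1,\ldots,p$ capture serial dependence.

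\begin{corollary}
Let $C$ be analytic and not Gaussian, and fix any $p\ge0$ and $T\ge1$. For stationary models built from $C$, with $r$ part of the input, it is NP-hard to compute the log-likelihood to within $\gamma rT$. The constant $\gamma>0$ depends only on $C$.
\end{corollary}

To see this, use an $r$-dimensional instance from Theorem~\ref{thm:main}(b) at lag zero, assign independence to all serial pairs, and repeat the same observation $T$ times. The log-likelihood is then $T$ times that of the instance. The result concerns growth in the number of series, and does not conflict with the accuracy reported by Loaiza-Maya and Smith (2019) for small $r$ and $p$.

\section{Fixed Margins}
The margins in Theorem~\ref{thm:main}(b) are chosen by the reduction, and some of their categories are rare. This can be avoided if the D-vine is replaced by a general regular vine. We call $C$ \emph{strictly monotone} if $C_{11}$ never vanishes on $(0,1)^2$, so that one variable is strictly stochastically increasing or decreasing in the other. The Gumbel, Joe, Frank and positive-parameter Clayton copulas have this property, apart from the independence case.

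\begin{theorem}\label{thm:fixed}
Let $C$ be analytic, strictly monotone and not Gaussian, and let $G$ be any non-degenerate distribution on the integers. For regular vines built from $C$ in which every variable has margin $G$, there is $\gamma>0$ such that it is NP-hard to compute $\log f(\bm y)$ to within $\gamma T$, and both conclusions of Theorem~\ref{thm:bayes} hold.\\
{\bf Proof}: See Appendix~D.
\end{theorem}

For example, a vine of fair coins with one fixed Gumbel pair-copula is hard, as is a vine of Poisson counts with one fixed Frank pair-copula.

\section{Discussion}
This paper makes two contributions. The first is to show that, among analytic pair-copulas, only the Gaussian allows polynomial-time likelihood approximation and posterior sampling for all discrete-margined vines. The second is the characterization in Theorem~\ref{thm:fold}, which turns any departure from Gaussianity into a discrete choice.

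For practice, the results imply that a general accuracy guarantee with non-Gaussian pair-copulas must restrict either the vine or the data. Alternatively, the model can be changed. Panagiotelis, Czado and Joe (2012) apply pair-copulas directly to discrete conditional distributions, which gives a different model whose likelihood has quadratic cost.

Three questions remain. First, our bounds are for the worst case, and the data sets we construct are not typical draws from the model. We do not know whether the dichotomy holds for typical data. Second, our vines assign pair-copulas freely, so they do not cover a single stationary series with growing Markov order. Last, we do not classify copulas that are singular or not analytic.

\appendix
\section{Proof of Theorem~\ref{thm:fold}}
If $C$ is Gaussian, then $A$ and $B$ are linear in normal scores. Every circuit is then affine in normal scores, and has no fold. From now on, $C$ is analytic and not Gaussian.

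\subsection{Preliminaries}
\begin{lemma}\label{lem:kappa}
There is a point at which $0<\kappa<1$.
\end{lemma}
{\bf Proof}. The function $D=C(a,b)-ab$ vanishes on the boundary of the square, but not identically. Suppose it is positive somewhere; otherwise use $-D$. For small $\varepsilon>0$, the function $D+\varepsilon(a^2+b^2)$ has an interior maximum, where $D_{11},D_{22}\le-2\varepsilon$. Hence $\kappa>0$ somewhere.

If $\kappa\ge1$ everywhere, then $C_{11}$ has constant sign and the Hessian of $C$ is semidefinite, so $C$ is concave or convex. Using the two diagonals of the square, this gives $C(\frac12,\frac12)\ge\frac12$ or $C(\frac12,\frac12)\le0$. Both contradict $c>0$. Hence $\kappa<1$ somewhere, and the result follows by continuity. $\Box$

\medskip
Call $v$ a \emph{barrier} if $C_{11}(\cdot,v)\equiv0$, or equivalently if $C_1(a,v)=v$ for all $a$. Because $C_{11}$ is analytic and not identically zero, the barriers form a locally finite subset of $(0,1)$. So do the points $a$ with $C_{11}(a,\cdot)\equiv0$. Let $\Omega$ be the open set obtained by removing both sets from $(0,1)$, along with a locally finite set $\Omega_0$ that is empty except in Appendix~D. Fix $o\in\Omega$.

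Call $(a,b)$ \emph{generic} if $\kappa(a,b)\notin\{0,1\}$ and the four values $a$, $b$, $w=C_1(a,b)$ and $a^*=C_2(a,b)$ lie in $\Omega$. By Lemma~\ref{lem:kappa}, analyticity and $c>0$, the generic points form a dense open set. At such a point, all four derivatives in Equation~(\ref{eq:der}) are non-zero.

For $x,y\in\Omega$, an \emph{arrow} from $x$ to $y$ is a function $\varphi$ with $\varphi(x)=y$ that is computed by a one-input circuit whose step outputs at input $x$ all lie in $\Omega$. It is \emph{nonsingular} if $\varphi'(x)\ne0$. Arrows can be composed, and an arrow from $x$ is also an arrow from all nearby points. A \emph{loop} is an arrow from $o$ to $o$, and its derivatives are evaluated at $o$. We show that some loop has a fold at $o$, using four elementary circuits.

\medskip\noindent
\emph{Steering.} For $x,y\in\Omega$, choose $z\in\Omega$ with $C_{11}(x,z)C_{11}(z,y)\ne0$. Then
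\[
S_{x,y}=B\big(B(\cdot\,,C_1(x,z)),\,C_1(z,y)\big)
\]
is a nonsingular arrow from $x$ to $y$. With $z$ held fixed, it depends analytically on $(x,y)$ locally.

\medskip\noindent
\emph{Combining.} Fix a generic $(a,b)$, and choose $e\in\Omega$ with $C_{11}(e,w)\ne0$. Define the nonsingular arrows
\[
\alpha=S_{o,a}\,,\qquad \omega=B\big(S_{o,e}(\cdot),C_1(e,w)\big)\,,\qquad \beta=S_{b,o}\,,\qquad \beta^*=S_{a^*,o}\,,
\]
where $\omega$ goes from $o$ to $w$. Given two registers holding $y$ and $\tilde y$, apply $S_{o,e}$ to $\tilde y$, and then $\alpha$ to $y$. Next, run one step with constant $C_1(e,w)$ that reads the two results in the order of their creation. Its output is $B(\alpha(y),\omega(\tilde y))$, and it leaves $A(\alpha(y),\omega(\tilde y))$ in the second register read. Therefore, circuits compute both
\[
M_B(y,\tilde y)=\beta\big(B(\alpha(y),\omega(\tilde y))\big)\quad\mbox{and}\quad
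M_A(y,\tilde y)=\beta^*\big(A(\alpha(y),\omega(\tilde y))\big)\,.
\]
At $(o,o)$, both equal $o$, both have non-zero partial derivatives, and all step outputs lie in $\Omega$.

\medskip\noindent
\emph{Splitting.} Apply $\alpha$ to an input $x$, read the result with constant $w$, and steer both registers back to $o$. This gives two registers that hold the nonsingular loops
\[
s_1(x)=\beta^*\big(A(\alpha(x),w)\big)\quad\mbox{and}\quad s_2(x)=\beta\big(B(\alpha(x),w)\big)\,.
\]
Consequently, if $\varphi_1,\varphi_2$ are loops and $M$ is $M_A$ or $M_B$, then $M(\varphi_1\circ s_1,\varphi_2\circ s_2)$ is a loop.

\medskip\noindent
\emph{Negation.} A step that reads nothing creates a constant register, so $M_A(\cdot,o)$, $M_A(o,\cdot)$, $M_B(\cdot,o)$ and $M_B(o,\cdot)$ are loops. The product of their derivatives is a non-zero square times $A_aA_wB_aB_w=-\kappa(1-\kappa)$. Taking a generic point with $0<\kappa<1$ shows that there is a loop $\nu$ with $\nu'<0$.

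\subsection{Existence of a Fold}
Suppose that no loop has a fold at $o$. We derive in four parts that $C$ is Gaussian, which is a contradiction.

\medskip\noindent
\emph{Part 1: Loops with equal first derivatives have equal second derivatives.}
Suppose that $\varphi'=\tilde\varphi'$ but $\varphi''\ne\tilde\varphi''$. As neither loop has a fold, $\varphi'\ne0$. For $x$ near $o$, the loop $S_{\varphi(x),o}\circ\varphi\circ S_{o,x}$ has derivative
\[
\lambda(x)=\pi_1(\varphi(x))\,\varphi'(x)\,\pi_2(x)\,,
\]
where $\pi_1,\pi_2$ are non-vanishing analytic functions that do not depend on $\varphi$. Define $\tilde\lambda$ from $\tilde\varphi$ in the same way. The derivative of $\log|\lambda/\tilde\lambda|$ at $o$ is $(\varphi''-\tilde\varphi'')/\varphi'\ne0$, so one of $\lambda,\tilde\lambda$ is not constant.

The derivatives of loops therefore fill an interval that avoids zero and whose endpoints have ratio $R>1$. Ratios of the derivatives of two $k$-fold compositions of these loops fill $[R^{-k},R^k]$. Using $\nu$ to change sign, every non-zero number is then a ratio $\varphi_1'/\varphi_2'$ for two nonsingular loops. We can thus choose $\varphi_1,\varphi_2$ so that the loop
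\[
F=M_B(\varphi\circ\varphi_1\circ s_1,\;\varphi_2\circ s_2)
\]
has $F'=0$. Replacing $\varphi$ by $\tilde\varphi$ gives a loop $\tilde F$ with $\tilde F'=0$, and
\[
F''-\tilde F''=\partial_1M_B(o,o)\,(\varphi''-\tilde\varphi'')\,(\varphi_1's_1')^2\ne0\,.
\]
One of $F,\tilde F$ has a fold, contrary to our assumption.

\medskip\noindent
\emph{Part 2: There is a coordinate in which every arrow has zero second derivative.}
In the local coordinate
\[
\xi(x)=(x-o)+\frac{\nu''}{2(\nu'-\nu'^{\,2})}(x-o)^2\,,
\]
the loop $\nu$ has zero second derivative. Suppose that a loop $\varphi$ has second derivative $\mu$ in this coordinate. Then $\varphi\circ\nu$ and $\nu\circ\varphi$ have the same first derivative, and have second derivatives $\mu\nu'^{\,2}$ and $\mu\nu'$. By Part~1 these are equal, and $\nu'<0$ gives $\mu=0$.

For $x\in\Omega$, take a nonsingular arrow $S$ from $x$ to $o$, and use $\xi\circ S$ as a coordinate near $x$. Let $\varphi$ be an arrow from $x$ to $y$, and let $\tilde S$ be the arrow chosen at $y$. Both $\tilde S\circ\varphi\circ S_{o,x}$ and $S\circ S_{o,x}$ are loops, and the latter is nonsingular. It follows that $\varphi$ has zero second derivative in the chosen coordinates at $x$ and $y$. Applying this with $\varphi$ another nonsingular arrow from $x$ to $o$ shows that
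\[
\chi(x)=(\xi\circ S)''(x)/(\xi\circ S)'(x)
\]
does not depend on the choice of $S$. Taking $S=S_{x,o}$ shows that $\chi$ is analytic on $\Omega$. On each component of $\Omega$, solve $\psi''=\chi\psi'$ with $\psi'>0$. At each $x$, the function $\psi$ agrees to second order with an affine function of $\xi\circ S$. Hence every arrow has zero second derivative at its starting point in the coordinate $\psi$.

\medskip\noindent
\emph{Part 3: $A$ and $B$ are locally affine in the coordinate $\psi$.}
Take any generic point, and let $M$ be the corresponding $M_A$ or $M_B$. The loops $M(\cdot,o)$, $M(o,\cdot)$ and $M(s_1,s_2)$ have zero second derivative, as do $s_1$ and $s_2$. The Hessian of $M$ at $(o,o)$ is thus a quadratic form that vanishes on three distinct lines, so it is zero. The arrows $\alpha,\omega,\beta,\beta^*$ are nonsingular with zero second derivative, so the Hessians of $A$ and $B$ vanish at $(a,w)$. As the generic set is open, $A$ and $B$ are affine near a generic point.

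In terms of $X=\psi(a)$ and $Y=\psi(b)$, this means that on some open set
\begin{equation}\label{eq:lin}
C_1(g_1(X),g_2(Y))=g_3(\lambda_1X+\lambda_2Y)\,,\qquad
C_2(g_1(X),g_2(Y))=g_4(\mu_1X+\mu_2Y)\,.
\end{equation}
Here, the $g_i$ are translates of local inverses of $\psi$, so that $g_i'>0$. Genericity gives $\lambda_1\lambda_2\mu_1\mu_2\ne0$ and $\lambda_1\mu_2\ne\lambda_2\mu_1$.

\medskip\noindent
\emph{Part 4: $C$ is Gaussian.}
The first half of this part is the classical argument of Darmois (1953) and Skitovich (1953). Differentiating Equation~(\ref{eq:lin}) gives
\begin{equation}\label{eq:dens}
c(g_1(X),g_2(Y))=\frac{\lambda_2\,g_3'(\lambda_1X+\lambda_2Y)}{g_2'(Y)}
=\frac{\mu_1\,g_4'(\mu_1X+\mu_2Y)}{g_1'(X)}\,.
\end{equation}
Set $\ell_i=\log g_i'$. Taking logarithms and applying $\partial_X\partial_Y$ gives
\[
\lambda_1\lambda_2\,\ell_3''(\lambda_1X+\lambda_2Y)=\mu_1\mu_2\,\ell_4''(\mu_1X+\mu_2Y)\,.
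\]
The two arguments vary independently, so both sides are constant. Thus $\ell_3,\ell_4$ are polynomials of degree at most two, and by Equation~(\ref{eq:dens}) so are $\ell_1,\ell_2$. Each $g_i$ therefore extends to a strictly increasing analytic function on $\mathbb R$. By analytic continuation, Equations~(\ref{eq:lin}) and~(\ref{eq:dens}) hold on $I_1\times I_2$, where $I_i=g_i^{-1}((0,1))$.

If $I_2$ had a finite endpoint $Y_0$, then $g_2(Y_0)\in\{0,1\}$. Letting $Y\to Y_0$ would give $g_3(\lambda_1X+\lambda_2Y_0)=g_2(Y_0)$ for all $X\in I_1$, which is impossible. Hence $I_2=\mathbb R$, and likewise $I_1=\mathbb R$. Then $g_1,g_2,g_3$ are bounded, so $\ell_1,\ell_2,\ell_3$ have negative quadratic coefficients. In particular, $\log c(g_1(X),g_2(Y))$ is a quadratic polynomial with a non-zero $XY$ term, and
\[
\log c(g_1(1),g_2(Y))-\log c(g_1(0),g_2(Y))
\]
is unbounded as $Y\to\pm\infty$. Since $c$ is positive and continuous on the open square, the limits of $g_2$ must be $0$ and $1$. The same holds for $g_1$. Thus $g_1$ and $g_2$ are normal distribution functions. The distribution with these margins and copula $C$ has density $c(g_1,g_2)g_1'g_2'$, which is the exponential of a quadratic. It is therefore bivariate normal. $\Box$

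\section{Proof of Theorem~\ref{thm:main}}
\subsection{The Gaussian Case}
The normal scores are $N(\bm 0,\Sigma)$, where $\det\Sigma$ is the product of $1-\rho^2$ over the pair-copula correlations $\rho$ (Kurowicka and Cooke, 2006). The eigenvalues of $\Sigma$ thus lie between $2^{-\mathrm{poly}}$ and $T$. We can therefore truncate the rectangle, and round all numbers to polynomially many bits, with negligible relative error. It remains to integrate $e^{-Q}$ over a box, where $Q$ is a convex quadratic.

Let $Q_0$ be the minimum of $Q$ on the box, and let $V(s)$ be the volume of the part of the box where $Q\le Q_0+s$. The integral is $e^{-Q_0}\int_0^\infty e^{-s}V(s)\,ds$. By convexity, $V(s)\le V(\lambda s)\le\lambda^TV(s)$ for $\lambda\ge1$, so polynomially many values of $V$ on a geometric grid determine the integral to relative error $\varepsilon$. Each value is the volume of an explicit convex body, which the algorithm of Dyer, Frieze and Kannan (1991) approximates in randomized polynomial time.

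\subsection{Encoding a Formula}
We use the following form of the PCP theorem (Arora et al., 1998; Feige, 1998). There are constants $d$ and $\eta>0$ for which the following problem is NP-hard. A formula has $m$ clauses of three literals each, and $n\le3m$ variables that each occur at most $d$ times. Decide whether it is satisfiable, or is \emph{far from satisfiable}, meaning that every assignment violates at least $\eta m$ clauses.

Let $F$ be a loop with a fold at $o$. We build a circuit from two kinds of \emph{gadget}.

A \emph{variable gadget} has one input $x$. It splits $x$ and sets aside the register holding $s_2(x)$, which is used only in Appendix~D. It splits the other register $d$ more times, giving $d+1$ registers that hold nonsingular loops of $x$. It applies $F$ to one of them, so that its last output $F_0(x)$ has a fold at $o$. The other $d$ registers are reserved for the occurrences of the variable.

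A \emph{clause gadget} takes the three registers reserved for its literals, applies $\nu$ to some of them, and computes $M_B(M_B(\cdot,\cdot),\cdot)$ of the results. Its last output $H$ is a function of three inputs, with non-zero partial derivatives at $(o,o,o)$. We apply $\nu$ so that these are positive for unnegated literals and negative for negated ones.

All variable gadgets are run before the clause gadgets. There are finitely many types of gadget, and no two clause gadgets read the same register. The \emph{nominal} output of a step is its output when all inputs equal $o$.

Choose an interval $I$, with $o$ in its interior, so short that the following hold for inputs in $I$. Every step output stays in the component of $\Omega$ containing its nominal value. Every $H$ is strictly monotone in each input. The function $F_0$ is strictly monotone on each side of $o$. Choose $x_-<o<x_+$ in the interior of $I$ with $F_0(x_-)=F_0(x_+)$, and let them represent false and true. Of the eight points of $\{x_-,x_+\}^3$, the one that violates a clause gives the strictly smallest value of its $H$.

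We now assign cells. All are compact, have rational endpoints, and lie in the component of $\Omega$ containing the nominal value.
\begin{itemize}
\item Each input has cell $I$.
\item The last step of a clause gadget has a cell that contains the seven satisfying values of $H$ in its interior, and excludes the violating value. Choose $\delta<\frac12\min|x_\pm-o|$ so that, for each type of clause, the cell also excludes the values of $H$ at all inputs within $\delta$ of the violating point.
\item The last step of a variable gadget has a cell $L$ with $F_0(x_\pm)$ in its interior. It is so short that $x\in I$ and $F_0(x)\in L$ imply $|x-x_+|<\delta$ or $|x-x_-|<\delta$.
\item Every other step has a cell whose interior contains all its outputs for inputs in $I$.
\end{itemize}
Suppose that step $t$ starts from a value $Z_t$ in place of its constant $w_t$, and call it \emph{faulty} if $|Z_t-w_t|>\sigma$. By compactness, there is a rational $\sigma\in(0,1/2)$, independent of the formula, with two properties.
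\begin{itemize}
\item[(i)] If no step is faulty and all inputs are within $\sigma$ of a satisfying assignment, then all inputs and outputs lie in their cells.
\item[(ii)] Suppose that all inputs and outputs lie in their cells. If neither a clause gadget nor its variable gadgets have a faulty step, then its inputs are within $\delta$ of values in $\{x_-,x_+\}$ that satisfy the clause.
\end{itemize}
Round each input to true or false according to its side of $o$. By (ii), when all cells are respected, the number of violated clauses is at most $d$ times the number of faulty steps.

\subsection{Replacing Constants by Observations}
Each $B(a,\cdot)$ is an increasing bijection of $(0,1)$ that fixes the barriers. It therefore preserves each component $J$ of the complement of the barriers. The next lemma uses the martingale property of copula updates, which also underlies the predictive recursions of Hahn, Martin and Walker (2018) and Fong, Holmes and Walker (2023).

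\begin{lemma}\label{lem:pin}
Let $w\in J$ and $\sigma,\varepsilon>0$. There are non-degenerate compact intervals $E_1,\ldots,E_k\subset(0,1)$, with rational endpoints, such that the following holds whenever $a_j\in E_j$ for all $j$. If $W$ is uniform and $Z=B(a_k,\cdots B(a_1,W)\cdots)$, then
\[
\Pr(|Z-w|\le\sigma)\ge|J|/2\qquad\mbox{and}\qquad\Pr(Z\in J,\ |Z-w|>\sigma)\le\varepsilon\,.
\]
\end{lemma}
{\bf Proof}. Let $R_1,R_2,\ldots$ be independent uniforms. For $v\in J$, set $V_0(v)=v$ and $V_j(v)=C_1(R_j,V_{j-1}(v))$. Since $\int_0^1C_1(a,v)\,da=v$, this is a martingale in $J$, and it converges almost surely.

Its limit cannot lie in $J$. Indeed, for any $v_0\in J$ there is an interval of values $a$ on which $|C_1(a,v)-v|$ is bounded away from zero for $v$ near $v_0$. Almost surely, the $R_j$ visit every interval infinitely often, which rules out convergence to $v_0$. The limit is therefore an endpoint of $J$, and it is the upper one with probability $(v-\inf J)/|J|$.

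Take $v<\tilde v$ in $J$, both within $\sigma$ of $w$. Because $V_j$ is increasing, $V_j(\tilde v)-V_j(v)\to|J|$ with probability $(\tilde v-v)/|J|>0$. Hence, for some $k$ and some open set of values of $(R_1,\ldots,R_k)$,
\[
V_k(\tilde v)-V_k(v)>\max(|J|-\varepsilon,\,|J|/2)\,.
\]
If $(a_1,\ldots,a_k)=(R_k,\ldots,R_1)$, then $V_k$ is the distribution function of $Z$ on $J$. Since $\Pr(Z\in J)=|J|$, the result follows. $\Box$

\medskip
Let $J_t$ be the component containing the nominal output of step $t$. It also contains $w_t$ and the cell $K_t$, and $U_t\in K_t$ implies $Z_t\in J_t$.

We now define the D-vine. For each step $t$, introduce its own \emph{control} variables, with the cells given by Lemma~\ref{lem:pin} for $w_t$. Place all controls first in the ordering, then the inputs, and then the steps of the circuit. Controls and inputs read nothing. Step $t$ reads its controls, after which its running value is $Z_t$, and then reads the registers prescribed by the circuit. Each cell is the middle category of a three-category margin.

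The controls and inputs are independent uniforms. Given the controls, the $Z_t$ are independent of each other and of the inputs. Let $P_0$ be the product of the lengths of the control cells, let $N=O(m)$ be the number of circuit steps, and fix a rational $j_0>0$ below every $|J_t|/2$. If the formula is satisfiable, then (i) and Lemma~\ref{lem:pin} give
\begin{equation}\label{eq:yes}
f(\bm y)\ \ge\ \Lambda:=P_0\,j_0^N(2\sigma)^n\,.
\end{equation}
Let $\cal B$ be the event that at least $\eta m/d$ steps are faulty. For any formula, a union bound over the set of faulty steps gives
\begin{equation}\label{eq:no}
\Pr(\bm U\in K,\ {\cal B})\ \le\ P_0\,2^N\varepsilon^{\eta m/d}\ \le\ e^{-m}\Lambda\,.
\end{equation}
The last inequality holds for a small enough constant $\varepsilon$, because $j_0$, $\sigma$ and $N$ do not depend on $\varepsilon$.

If $\bm U\in K$ and $\cal B$ does not occur, then the rounded inputs violate fewer than $\eta m$ clauses. Hence $f(\bm y)\le e^{-m}\Lambda$ when the formula is far from satisfiable. With $\varepsilon$ fixed, each step has a bounded number of controls, so $T=O(m)$. The instance and $\Lambda$ are computed in polynomial time from a finite list of rational numbers that depends only on $C$. Choosing $\gamma$ so that $\gamma T\le m/4$ proves part (b). $\Box$

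\section{Proof of Theorem~\ref{thm:bayes}}
For (a), note that $c$ is not constant and integrates to one. There are thus two rational rectangles whose ratios of $C$-probability to area are greater than one and less than one. Appending an independent pair of variables with copula $C$, observed in either rectangle, changes the log Bayes factor by a fixed positive or negative amount.

Since $\log(\Lambda/f_0(\bm y))=O(m)$, we can append $O(m)$ such pairs so that the total change is within $m/8$ of $m/2-\log(\Lambda/f_0(\bm y))$, for large $m$. This requires the two amounts only to a fixed precision. The log Bayes factor is then at least $3m/8$ for satisfiable formulas, and at most $-3m/8$ for those far from satisfiable. Reducing $\gamma$ if necessary gives (a).

For (b), the simulation recursion is invertible, so $\cal B$ is determined by $\bm U$. For a satisfiable formula, Equations~(\ref{eq:yes}) and~(\ref{eq:no}) give $p({\cal B}|\bm y)\le e^{-m}$. By the data processing inequality,
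\[
\KL(q\,\|\,p(\cdot|\bm y))\ \ge\ m\,q({\cal B})-\log2\,.
\]
If the divergence is at most $\gamma T\le m/4$, then $q(K\setminus{\cal B})\ge1/2$ for $m\ge3$. If instead the total variation distance is at most $0.99$, then $q(K\setminus{\cal B})\ge0.01-e^{-m}$.

In either case, with probability bounded away from zero, rounding the inputs of a draw gives an assignment that violates fewer than $\eta m$ clauses. By the choice of $\delta$, fixed precision suffices for this rounding. The assignment can be checked, and none exists if the formula is far from satisfiable. The problem in Appendix~B.2 is then in RP, so that $\mathrm{NP}=\mathrm{RP}$. $\Box$

\section{Proof of Theorem~\ref{thm:fixed}}
Let $\Omega_0$ be the set of values of $G$ in $(0,1)$, and fix $v^*\in\Omega_0$. Strict monotonicity implies that there are no barriers, so every $J_t=(0,1)$ and the components of $\Omega$ are the interiors of the categories of $G$. It also implies that $B(\cdot,w)$ is strictly monotone on all of $(0,1)$, in a direction that does not depend on $w$. We make three changes to the construction in Appendix~B.

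\medskip\noindent
\emph{Cells.} Observe each input and step in the category that contains its nominal value. This category contains the old cell, so property (i) is retained. Property (ii) used only the cells of the inputs and of the last steps of the gadgets, and we restore these by tests.

\medskip\noindent
\emph{Tests.} To test whether a register $z$ lies in $[l,l']$, add two steps with outputs
\[
z_1=B(z,w)\quad\mbox{and}\quad z_2=B(z_1,\tilde w)\,,\qquad\mbox{where }w=C_1(l,v^*)\,,\ \ \tilde w=C_1(B(l',w),v^*)\,.
\]
Both are strictly monotone in $z$, with $z_1=v^*$ at $z=l$ and $z_2=v^*$ at $z=l'$. Observe $z_1$ in the category adjacent to $v^*$ on the side corresponding to $z>l$, and $z_2$ in that on the side corresponding to $z<l'$.

No $z$ outside $[l,l']$ passes the test. If $[l,l']$ lies in a small enough neighborhood of $o$, then every $z$ in its interior passes. By monotonicity and continuity, small changes in the two constants move the endpoints of the passing interval only slightly.

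We test the last output of each gadget against its old cell, and test the spare register $s_2(x)$ against $s_2(I)$. These intervals can all be placed near $o$ by taking $I$ short. The function $s_2$ is a composition of maps $B(\cdot,w)$, so it is strictly monotone on $(0,1)$, including when its constants are perturbed. Its test therefore confines $x$ to a small neighborhood of $I$.

The strict inequalities behind (ii) survive a slight enlargement of the intervals. Hence (i) and (ii) hold for small enough $\sigma$, with the test steps counted as part of their gadgets.

\medskip\noindent
\emph{Controls.} Shrink each interval $E_j$ from Lemma~\ref{lem:pin} so that it lies inside one category, and observe the control in that category. Attach to the control additional variables, called leaves, which given its value $a$ are independent with distribution function $C_1(a,\cdot)$.

The limiting frequency of leaves below $v^*$ is $C_1(a,v^*)$, which determines $a$. By L\'evy's zero--one law, there is a finite string of observed leaf categories, with positive probability, given which $\Pr(a\in E_j)$ is as close to one as we wish. Given all observations on the controls and leaves, the $Z_t$ are independent. We can arrange that each is non-faulty with probability at least $1/3$, and faulty with probability at most $2\varepsilon$.

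The resulting model is a regular vine built from $C$. To attach a leaf to a variable $e_1$ of a regular vine, choose nodes $e_2,e_3,\ldots$ of the successive trees so that $e_{i+1}$ is an edge of tree $i$ incident with $e_i$. Join the leaf to $e_1$ in the first tree, with pair-copula $C$. In tree $i+1$, join the edge just added to $e_{i+1}$, with the independence copula. These two nodes share $e_i$, so the proximity condition holds.

\medskip
Now let $P_0$ be the probability of the observations on the controls and leaves. It is a product of $N$ constants from a finite list, so a rational lower bound within a factor $2^N$ is easily computed. Use this bound in $\Lambda$, with $j_0=1/3$. Equation~(\ref{eq:yes}) then holds, and so does $\Pr(\bm U\in K,{\cal B})\le e^{-m}\Lambda$ for a small enough constant $\varepsilon$. Again, $T=O(m)$.

Finally, $C(\cdot,v^*)$ is strictly concave or convex, so $C(v^*,v^*)\ne(v^*)^2$. The two rectangles in Appendix~C can therefore be taken to be products of categories of $G$, and the rest of the proof is unchanged. $\Box$

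\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aas, K., Czado, C., Frigessi, A. and Bakken, H. (2009). Pair-copula constructions of multiple dependence. \emph{Insurance: Mathematics and Economics}, 44, 182--198.
\item Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45, 501--555.
\item Beare, B. K. and Seo, J. (2015). Vine copula specifications for stationary multivariate Markov chains. \emph{Journal of Time Series Analysis}, 36, 228--246.
\item Bedford, T. and Cooke, R. M. (2002). Vines: a new graphical model for dependent random variables. \emph{Annals of Statistics}, 30, 1031--1068.
\item Bodirsky, M., Jonsson, P. and von Oertzen, T. (2012). Essential convexity and complexity of semi-algebraic constraints. \emph{Logical Methods in Computer Science}, 8(4).
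\item Cooper, G. F. (1990). The computational complexity of probabilistic inference using Bayesian belief networks. \emph{Artificial Intelligence}, 42, 393--405.
\item Dagum, P. and Luby, M. (1993). Approximating probabilistic inference in Bayesian belief networks is NP-hard. \emph{Artificial Intelligence}, 60, 141--153.
\item Darmois, G. (1953). Analyse g\'en\'erale des liaisons stochastiques. \emph{Revue de l'Institut International de Statistique}, 21, 2--8.
\item Dinur, I. (2016). Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC Report TR16-128.
\item Dyer, M., Frieze, A. and Kannan, R. (1991). A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{Journal of the ACM}, 38, 1--17.
\item Feige, U. (1998). A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45, 634--652.
\item Fong, E., Holmes, C. and Walker, S. G. (2023). Martingale posterior distributions. \emph{Journal of the Royal Statistical Society B}, 85, 1357--1391.
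\item Gunawan, D., Tran, M.-N., Suzuki, K., Dick, J. and Kohn, R. (2019). Computationally efficient Bayesian estimation of high-dimensional Archimedean copulas with discrete and mixed margins. \emph{Statistics and Computing}, 29, 933--946.
\item Hahn, P. R., Martin, R. and Walker, S. G. (2018). On recursive Bayesian predictive distributions. \emph{Journal of the American Statistical Association}, 113, 1085--1093.
\item Kurowicka, D. and Cooke, R. M. (2006). Completion problem with partial correlation vines. \emph{Linear Algebra and its Applications}, 418, 188--200.
\item Lerner, U. and Parr, R. (2001). Inference in hybrid networks: theoretical limits and practical algorithms. In \emph{Uncertainty in Artificial Intelligence}, 310--318.
\item Lloyd, S. and Braunstein, S. L. (1999). Quantum computation over continuous variables. \emph{Physical Review Letters}, 82, 1784--1787.
\item Loaiza-Maya, R. and Smith, M. S. (2019). Variational Bayes estimation of discrete-margined copula models with application to time series. \emph{Journal of Computational and Graphical Statistics}, 28, 523--539.
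\item Manurangsi, P. and Raghavendra, P. (2017). A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{Proceedings of ICALP}.
\item Miltzow, T. and Schmiermann, R. F. (2024). On classifying continuous constraint satisfaction problems. \emph{TheoretiCS}, 3. arXiv:2106.02397.
\item Panagiotelis, A., Czado, C. and Joe, H. (2012). Pair copula constructions for multivariate discrete data. \emph{Journal of the American Statistical Association}, 107, 1063--1072.
\item Pitt, M., Chan, D. and Kohn, R. (2006). Efficient Bayesian inference for Gaussian copula regression models. \emph{Biometrika}, 93, 537--554.
\item Skitovich, V. P. (1953). On a property of the normal distribution. \emph{Doklady Akademii Nauk SSSR}, 89, 217--219.
\item Smith, M. S. (2015). Copula modelling of dependence in multivariate time series. \emph{International Journal of Forecasting}, 31, 815--833.
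\item Smith, M. S. and Khaled, M. A. (2012). Estimation of copula models with discrete margins via Bayesian data augmentation. \emph{Journal of the American Statistical Association}, 107, 290--303.
\end{list}

\end{document}
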